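# A short proof of the atomic characterization of the twisted Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Li, Liang, Wang and Wu proved that the twisted Hardy space on $\mathbb R^{2m}$, defined by a three-parameter area function, coincides with an atomic space built from five types of atoms. We give a short proof that treats all five types at once. It uses only basic Fourier analysis and the $L^2$ bound for the strong maximal function. It covers every order of cancellation and every nondegenerate choice of Schwartz kernels.

## 1. The theorem

### The area function

For $u\in\mathbb R^m$ put $\iota_1u=(u,0)$, $\iota_2u=(0,u)$ and $\iota_3u=(u,u)$. For functions $f$ on $\mathbb R^{2m}$ and $g$ on $\mathbb R^m$, let
$$f*_jg(x)=\int_{\mathbb R^m}f(x-\iota_ju)\,g(u)\,du .$$
For $\xi=(\xi_1,\xi_2)$ write $\xi_3=\xi_1+\xi_2$. Then $*_jg$ is the Fourier multiplier $\hat g(\xi_j)$. Let $\Delta_j$ be the differential operator with symbol $|\xi_j|^2$, so that $\Delta_3$ is the twisted Laplacian of [1]. All these operators commute. For triples $k$ and $r$ we write $\Delta^k=\prod_j\Delta_j^{k_j}$ and $r^k=\prod_jr_j^{k_j}$. On $\mathbb R^m$, $\Delta$ is the positive Laplacian and $g_\tau=\tau^{-m}g(\cdot/\tau)$.

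Given a triple $\varphi=(\varphi^1,\varphi^2,\varphi^3)$ of functions on $\mathbb R^m$ and $r\in\mathbb R_+^3$, define the function $\varphi_r$ on $\mathbb R^{2m}$ by
$$f*\varphi_r=f*_1\varphi^1_{r_1}*_2\varphi^2_{r_2}*_3\varphi^3_{r_3}.$$
Define $\chi_r$ in the same way from three copies of the normalized indicator of the unit ball. It is even and nonnegative, with integral $1$.

Call $\varphi$ *admissible* if each $\varphi^j$ is a Schwartz function of mean zero. Call it *nondegenerate* if no $\hat\varphi^j$ vanishes identically on a ray from the origin. For admissible $\varphi$ set
$$S_\varphi f=\Big(\int_{\mathbb R_+^3}|f*\varphi_r|^2*\chi_r\,\frac{dr}r\Big)^{1/2},\qquad H^1_{\mathrm{area},\varphi}=\{f\in L^1:S_\varphi f\in L^1\},$$
where $dr/r=\prod_j dr_j/r_j$. Since $|\hat\varphi^j(\zeta)|\lesssim\min(|\zeta|,|\zeta|^{-1})$, we have the first of the following bounds, and Plancherel's theorem gives the second:
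$$\sup_\xi\int\big(|\hat\varphi_r(\xi)|+|\hat\varphi_r(\xi)|^2\big)\frac{dr}r<\infty,\qquad \|S_\varphi f\|_2^2=\int\|f*\varphi_r\|_2^2\,\frac{dr}r\lesssim\|f\|_2^2. \tag{1}$$

### Tubes and atoms

A *frame* is one of the triples $(p,q,s)=(1,2,3),(1,3,2),(3,2,1)$. A *tube* in this frame is a set $R=\iota_pI+\iota_qJ$, where $I,J\subset\mathbb R^m$ are dyadic cubes. We attach to it the triple of lengths $\ell=\ell_R$ given by
$$\ell_p=\ell(I),\qquad \ell_q=\ell(J),\qquad \ell_s=\min(\ell_p,\ell_q).$$
Its closed concentric dilate by a factor $\lambda$ is denoted $\lambda R$.

Tubes in the first frame have type I. Tubes in the second frame have type II if $\ell(I)\le\ell(J)$ and type III otherwise. The third frame gives types IV and V in the same way.

Fix a triple $N$ of positive integers and a number $\rho>1$. Let $\Omega$ be an open set of finite positive measure. Fix a type, and let $\mathcal M$ be the family of tubes that are maximal under inclusion among the tubes of that type contained in $\Omega$. An *atom* is a function $a$ satisfying the following conditions.

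- **(A1)** $a=\sum_{R\in\mathcal M}\Delta^Nb_R$ in $L^2$, where $b_R\in L^2$ is supported in $\rho R$.
- **(A2)** $\|a\|_2\le|\Omega|^{-1/2}$.
- **(A3)** $\sum_{R\in\mathcal M}\|\ell_R^{-2k}\Delta^{N-k}b_R\|_2^2\le|\Omega|^{-1}$ whenever $0\le k\le N$ and $k_s\in\{0,N_s\}$.

The space $H^1_{\rm at}$ consists of the $L^1$-convergent sums $f=\sum\lambda_na_n$, where the $a_n$ are atoms of any types and $\sum|\lambda_n|<\infty$. The norm $\|f\|_{\rm at}$ is the infimum of $\sum|\lambda_n|$.

Up to normalization, these are the atoms of [1, Definition 1.7]. There the case $k_s=N_s$ is written with the weights $\ell_p^{-\alpha}\ell_q^{-4N_s+\alpha}$, $0\le\alpha\le4N_s$, whose maximum is our weight $\ell_s^{-4N_s}$. The supports there lie in a fixed enlargement $R^*$ of $R$. Since $\rho>1$ is arbitrary below, any convention with $\rho R\subset R^*\subset\rho'R$ is covered.

**Theorem.** *Let $m\ge1$, $N_1,N_2,N_3\ge1$ and $\rho>1$, and let $\varphi$ be admissible.*

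*(a) Every $f\in H^1_{\rm at}$ satisfies $\|f\|_1+\|S_\varphi f\|_1\lesssim\|f\|_{\rm at}$.*

*(b) If $\varphi$ is nondegenerate, then every $f\in H^1_{\mathrm{area},\varphi}$ belongs to $H^1_{\rm at}$, and $\|f\|_{\rm at}\lesssim\|S_\varphi f\|_1$.*

*Thus, for nondegenerate $\varphi$, the two spaces coincide and have equivalent norms. The constants depend only on $m,N,\rho,\varphi$.*

Nondegeneracy is implicit in [1], where $\varphi$ satisfies a reproducing formula. The remark at the end shows that it is necessary.

### Previous work and what is new

The equality of the two spaces is the main theorem of Fu, Li, Liang, Wang and Wu [1, Theorem 1.9]. It follows related work on product [5], flag [3] and flag-like [4] Hardy spaces. The proof in [1] is the only one I know of; the sequel [2] quotes the theorem and its covering lemmas.

Most of that proof concerns (a). It uses type-preserving covering lemmas and an expansion of $\varphi$ into compactly supported pieces. It then divides positions and scales into some forty regions, treating straight and slanted tubes separately. Four of the regions need a further "molecule decomposition".

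The present proof replaces all of this by two short lemmas.

- **Lemma 1** is one weighted $L^1$ estimate, valid for every tube. The area function is a composition of three commuting convolutions, and we cut each kernel once. The near parts are estimated in $L^2$. The far parts are estimated in $L^1$, where the direction of convolution does not matter.
- **Lemma 2** is a form of Journé's lemma, proved directly from the orthogonality of martingale differences. It does not refer to types.

The proof also covers more. The argument in [1] takes the $N_j$ large in terms of $m$, and decomposes $f\in L^2\cap H^1_{\mathrm{area},\varphi}$ for a specially constructed $\varphi$. We need none of these restrictions. In particular, the space is independent of $N$, $\rho$ and the nondegenerate triple $\varphi$. No result of [1] is used.

Several ideas are classical. Viewing square functions as vector-valued convolutions goes back to [11], and iterating them to [12]. Combining a single-rectangle estimate with Journé's lemma [8] is R. Fefferman's method [7]. For versions of that lemma with both sides dilated, see [9, 10]; I claim no novelty for the statement of Lemma 2. Section 3 is the Chang–Fefferman stopping-time argument [5], also used in [1], written in the style of tent spaces [6].

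### Two elementary facts

In each frame the map $(u,v)\mapsto x=\iota_pu+\iota_qv$ preserves measure, and $\iota_s=\pm\iota_p\pm\iota_q$. For a tube $R$ whose cubes have centres $c_I,c_J$, put
$$w_R(x)=\min\{\lambda\ge1:x\in\lambda R\}=\max\Big\{1,\frac{2|u-c_I|_\infty}{\ell_p},\frac{2|v-c_J|_\infty}{\ell_q}\Big\}.$$
Because $\ell_s=\min(\ell_p,\ell_q)$, we have
$$w_R(x+\iota_jz)\le w_R(x)+\frac{2|z|}{\ell_j}\le w_R(x)\Big(1+\frac{2|z|}{\ell_j}\Big),\qquad j=1,2,3. \tag{2}$$

Let $Mf(x)$ be the supremum of the averages of $|f|$ over the sets $\iota_pI+\iota_qJ$ containing $x$, in any frame and with arbitrary axis-parallel cubes $I,J$. In the coordinates of each frame this is a strong maximal function, dominated by a composition of two Hardy–Littlewood operators. Hence
$$\|Mf\|_2\lesssim\|f\|_2,\qquad |\{M1_O\ge c\}|\lesssim c^{-2}|O|. \tag{3}$$
The sets $\{Mf>c\}$ are open.

## 2. From atoms to the area function

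**Lemma 1.** *Let $R$ be a tube and let $b$ be supported in $\rho R$. Suppose that $\Delta^{N-k}b\in L^2$ for the eight triples $k$ with $k_j\in\{0,N_j\}$. Then, summing over these triples,*
$$\int S_\varphi(\Delta^Nb)\,w_R\,dx\lesssim|R|^{1/2}\sum_k\|\ell^{-2k}\Delta^{N-k}b\|_2 .$$

*Proof.* Give $X=\{z\in\mathbb R^m:|z|<1\}\times(0,\infty)$ the product of normalized Lebesgue measure and $d\tau/\tau$. For $t=(z,\tau)\in X$ put $K^j_t(u)=\varphi^j_\tau(u-\tau z)$. Writing the convolution with $\chi_r$ as three averages over balls gives
$$S_\varphi f(x)=\big\|f*_1K^1_{t_1}*_2K^2_{t_2}*_3K^3_{t_3}(x)\big\|_{L^2(X^3)}. \tag{4}$$
Regard $K^j$ as a kernel with values in $\mathcal H=L^2(X)$. We have $|\hat K^j_t(\zeta)|=|\hat\varphi^j(\tau\zeta)|$ and $|\partial^\alpha K^j_t(u)|\lesssim_\alpha\tau(\tau+|u|)^{-m-|\alpha|-1}$. Squaring and integrating over $X$, we get
$$\|\hat K^j(\zeta)\|_{\mathcal H}\lesssim1,\qquad\|\partial^\alpha K^j(u)\|_{\mathcal H}\lesssim_\alpha|u|^{-m-|\alpha|}. \tag{5}$$

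Fix $\eta\in C_c^\infty(\{|u|<2\})$ with $\eta=1$ on the unit ball. Define
$$P^j=\eta(\cdot/\ell_j)K^j,\qquad Q^j=\ell_j^{2N_j}\Delta^{N_j}(K^j-P^j),\qquad \kappa_j(u)=\|Q^j(u)\|_{\mathcal H}.$$
The transform $\hat P^j$ is the convolution of $\hat K^j$ with a scalar function whose $L^1$ norm does not depend on $\ell_j$. So $\|\hat P^j(\zeta)\|_{\mathcal H}\lesssim1$.

By (5) and Leibniz's rule, $\kappa_j(u)\lesssim\ell_j^{2N_j}|u|^{-m-2N_j}1_{\{|u|\ge\ell_j\}}$. Since $2N_j>1$, it follows that $\int\kappa_j(u)(1+2|u|/\ell_j)\,du\lesssim1$. Hence, by (2),
$$\int(G*_j\kappa_j)\,w_R\,dx\lesssim\int G\,w_R\,dx\qquad\text{for all }G\ge0. \tag{6}$$

Now take $f=\Delta^Nb$ in (4) and substitute $K^j=P^j+(K^j-P^j)$. This gives one term for each set $A\subset\{1,2,3\}$ of indices at which $K^j-P^j$ is chosen. Fix $A$. Let $k_j=N_j$ for $j\in A$ and $k_j=0$ otherwise. After moving $\Delta_j^{N_j}$ onto the kernel for each $j\in A$, the term is
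$$c=\ell^{-2k}\Delta^{N-k}b,$$
convolved first with the $P^j$ for $j\notin A$, and then with the $Q^j$ for $j\in A$.

Let $G(x)$ be the $L^2$ norm, in the variables $(t_j)_{j\notin A}$, of the result of the first group of convolutions. If that group is empty, let $G=|c|$. Plancherel's theorem gives $\|G\|_2\lesssim\|c\|_2$. By (2), $G$ is supported in $(\rho+12)R$. Therefore
$$\int G\,w_R\,dx\lesssim|R|^{1/2}\|c\|_2 .$$
By Minkowski's inequality, the $L^2(X^3)$ norm of the whole term is at most $G$ convolved with the $\kappa_j$, $j\in A$. Apply (6) once for each $j\in A$, and sum over $A$. ∎

**Lemma 2.** *Let $\mathcal M$ be a family of tubes in one frame, none containing another, all contained in a set $\Omega$ of finite measure. Then there are numbers $\gamma_R\ge1$ such that*
$$\Big|\bigcup_{R\in\mathcal M}\gamma_RR\Big|\lesssim|\Omega|,\qquad\sum_{R\in\mathcal M}\gamma_R^{-2}|R|\lesssim|\Omega| .$$

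*Proof.* In the coordinates of the frame, the tubes are dyadic rectangles $R=I\times J$. Let $R^{(n)}$ be the product of the $n$th dyadic ancestors of $I$ and $J$. Let $n(R)\ge1$ be the least $n$ with $|R^{(n)}\cap\Omega|\le\frac12|R^{(n)}|$, and put $\gamma_R=2^{n(R)}$.

The set $\gamma_RR$ contains $R^{(n(R)-1)}$, in which $\Omega$ has density greater than $\frac12$. So $M1_\Omega\ge2^{-2m-1}$ on $\gamma_RR$, and (3) gives the first bound.

For the second, fix $n$. Let $E_i$ and $E'_i$ average over dyadic cubes of side $2^i$ in the first and second variable respectively. Put
$$D_i=(E_i-E_{i+n})1_\Omega,\qquad D'_i=(E'_i-E'_{i+n})1_\Omega .$$
Each is a sum of $n$ consecutive martingale differences. By orthogonality,
$$\sum_i\big(\|D_i\|_2^2+\|D'_i\|_2^2\big)\le2n|\Omega| .$$
If $R$ has sides $2^i,2^j$ and $n(R)=n$, then on $R$
$$\tfrac12\le E_iE'_j1_\Omega-E_{i+n}E'_{j+n}1_\Omega=E_iE'_jD_i+E_{i+n}E'_jD'_j\le MD_i+MD'_j .$$
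Thus $|R|\le8\int_R\big((MD_i)^2+(MD'_j)^2\big)$.

Members of $\mathcal M$ with the same $i$ are disjoint, since two that met would be nested. The same holds for members with the same $j$. Hence, by (3),
$$\sum_{n(R)=n}|R|\le8\sum_i\big(\|MD_i\|_2^2+\|MD'_i\|_2^2\big)\lesssim n|\Omega| .$$
Multiply by $4^{-n}$ and sum over $n$. ∎

**Proof of (a).** If $f=\sum f_n$ in $L^1$ or in $L^2$, then $f*\varphi_r=\sum f_n*\varphi_r$ pointwise, because $\varphi_r$ is a Schwartz function. So $S_\varphi f\le\sum S_\varphi f_n$ by Minkowski's inequality. It therefore suffices to treat a single atom $a$.

The atom vanishes outside $\bigcup\rho R\subset\{M1_\Omega\ge\rho^{-2m}\}$. Thus $\|a\|_1\lesssim1$ by (3) and (A2).

Lemma 2 applies to the family $\mathcal M$ of the atom. Let $V=\bigcup\gamma_RR$. By (1) and (A2),
$$\int_VS_\varphi a\lesssim|V|^{1/2}\|a\|_2\lesssim1 .$$
Let $d_R$ be the sum of eight norms in Lemma 1 for $b=b_R$. By (A3), $\sum d_R^2\lesssim|\Omega|^{-1}$. Outside $V$ we have $w_R\ge\gamma_R$, so
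$$\int_{V^c}S_\varphi a\le\sum_R\gamma_R^{-1}\int S_\varphi(\Delta^Nb_R)\,w_R\lesssim\Big(\sum_R\gamma_R^{-2}|R|\Big)^{1/2}\Big(\sum_Rd_R^2\Big)^{1/2}\lesssim1 .\qquad∎$$

## 3. From the area function to atoms

**Lemma 3.** *Let $\varphi$ and $\theta$ be admissible, with each $\theta^j$ compactly supported. Put*
$$\psi^j=\Delta^{N_j}\theta^j,\qquad\mu_j(\zeta)=\int_0^\infty\hat\varphi^j(\tau\zeta)\,\hat\psi^j(\tau\zeta)\,\frac{d\tau}\tau .$$
*For each $f\in H^1_{\mathrm{area},\varphi}$ there is $h\in H^1_{\rm at}$ with $\|h\|_{\rm at}\lesssim_\theta\|S_\varphi f\|_1$ and*
$$\hat h(\xi)=\mu_1(\xi_1)\,\mu_2(\xi_2)\,\mu_3(\xi_3)\,\hat f(\xi)\quad\text{a.e.}$$

*Proof.* Give $Y=\mathbb R^{2m}\times\mathbb R_+^3$ the measure $dy\,dr/r$. Write $F(y,r)=f*\varphi_r(y)$ and $S=S_\varphi f$. By (1) and duality, the weakly defined integral
$$\Pi_\theta G=\int_YG(y,r)\,\theta_r(\cdot-y)\,dy\,\frac{dr}r$$
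gives a bounded operator $L^2(Y)\to L^2(\mathbb R^{2m})$. The same holds for any admissible triple in place of $\theta$.

*Step 1: a tube for each point of $Y$.* Fix $L\ge1$ so that each $\theta^j$ is supported in $\{|u|\le(\rho-1)L/6\}$. Given $(y,r)$, let $s$ be the first index for which $r_s$ is smallest. In the frame $(p,q,s)$, let $T=T(y,r)$ be the tube containing $y$ with $Lr_j\le\ell_j<2Lr_j$ for $j=p,q$.

Every tube $R\supset T$ in this frame satisfies
$$Lr_j\le(\ell_R)_j\quad(j=1,2,3),\qquad\operatorname{supp}\theta_r(\cdot-y)\subset\rho R. \tag{7}$$
The first assertion holds for $j=s$ because $r_s$ is smallest. The second then follows from (2).

Likewise $\chi_r(y-\cdot)$ is supported in $7T$. Also $\chi_r\lesssim(r_pr_q)^{-m}$, because $\chi_r$ is an average of translates of the normalized indicator of $\iota_pB(0,r_p)+\iota_qB(0,r_q)$. So
$$\chi_r(y-\cdot)\le C_0\,|7T|^{-1}1_{7T}. \tag{8}$$

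*Step 2: level sets.* For $n\in\mathbb Z$ put
$$O_n=\{S>2^n\},\qquad\Omega_n=\{M1_{O_n}>1/(2C_0)\},\qquad e_n=\int_{O_n^c}S^2,$$
$$U_n=\{(y,r):1_{O_n}*\chi_r(y)>\tfrac12\}.$$
The set $\Omega_n$ is open, and $|\Omega_n|\lesssim|O_n|$ by (3). By (8), $T(y,r)\subset\Omega_n$ whenever $(y,r)\in U_n$. Since $\chi_r$ is even with integral $1$, Fubini's theorem gives
$$\int_{Y\setminus U_n}|F|^2\le2\int_Y|F|^2\,(1_{O_n^c}*\chi_r)=2e_n. \tag{9}$$

The sets $U_n$ decrease. Their intersection is empty, by (8) and because $|O_n|\to0$ as $n\to\infty$. As $n\to-\infty$ we have $e_n\le2^n\|S\|_1\to0$. So by (9), $F$ vanishes a.e. outside the disjoint union of the sets $U_n\setminus U_{n+1}$.

Put $\lambda_n=|\Omega_n|^{1/2}e_{n+1}^{1/2}$. Cauchy–Schwarz, followed by summing geometric series under the integral sign, gives
$$\sum_n\lambda_n\lesssim\Big(\sum_n2^n|O_n|\Big)^{1/2}\Big(\sum_n2^{-n}e_{n+1}\Big)^{1/2}\lesssim\|S\|_1. \tag{10}$$

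*Step 3: atoms.* Split $U_n\setminus U_{n+1}$ into five sets according to the type of $T(y,r)$. Let $W$ be one of them. Enumerate the family $\mathcal M$ of maximal tubes of that type in $\Omega_n$. Since $|\Omega_n|<\infty$, each $T(y,r)$ with $(y,r)\in W$ lies in a member of $\mathcal M$. Assign $(y,r)$ to the first such member. This partitions $W$ into measurable sets $W_R$. Define
$$b_R=\Pi_\theta\big(r^{2N}F1_{W_R}\big).$$
By (7), $b_R$ is in $L^2$ and is supported in $\rho R$.

For $0\le k\le N$, let $\theta[k]$ be the admissible triple $(\Delta^{N_j-k_j}\theta^j)_j$. Then $r^{2N}\Delta^{N-k}\theta_r=r^{2k}\theta[k]_r$, so in the sense of distributions
$$\ell_R^{-2k}\Delta^{N-k}b_R=\Pi_{\theta[k]}\big(\ell_R^{-2k}r^{2k}F1_{W_R}\big).$$
On $W_R$ we have $\ell_R^{-2k}r^{2k}\le1$ by (7). Hence, by (9),
$$\sum_R\|\ell_R^{-2k}\Delta^{N-k}b_R\|_2^2\lesssim\int_W|F|^2\le2e_{n+1}.$$
The case $k=0$ of the identity shows that $\sum_R\Delta^Nb_R$ converges unconditionally in $L^2$ to $\Pi_\psi(F1_W)$. This function has $L^2$ norm $\lesssim e_{n+1}^{1/2}$. Thus $\Pi_\psi(F1_W)$ is either zero or $C\lambda_n$ times an atom, with $C$ independent of $f$ and $W$.

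Atoms are uniformly bounded in $L^1$ by (a). So by (10) the series
$$h=\sum_W\Pi_\psi(F1_W),$$
taken over all $n$ and all five types, converges in $L^1$, and $\|h\|_{\rm at}\lesssim\|S\|_1$.

*Step 4: identifying $h$.* Let $g$ be a Schwartz function and put $\Gamma(y,r)=\int\psi_r(x-y)g(x)\,dx$. We have
$$\|F(\cdot,r)\|_1\lesssim\|f\|_1,\qquad\|\Gamma(\cdot,r)\|_\infty\lesssim\int|\hat\psi_r(\xi)\,\hat g(-\xi)|\,d\xi .$$
So $F\Gamma\in L^1(Y)$ by (1), and
$$\int hg=\sum_W\int_WF\Gamma=\int_YF\Gamma=(2\pi)^{-2m}\iint\hat f(\xi)\,\hat\varphi_r(\xi)\,\hat\psi_r(\xi)\,\hat g(-\xi)\,d\xi\,\frac{dr}r .$$
The last integral converges absolutely by (1). Integrating first in $r$ gives the formula for $\hat h$. ∎

If $\varphi$ comes with such a $\psi$ for which every $\mu_j$ equals $1$, as in [1], then $h=f$ and (b) is proved. The general case follows by applying Lemma 3 twice.

**Proof of (b).** We first choose $\theta$ so that no $\mu_j$ vanishes away from the origin. Take $\theta^j=\Delta\Theta^j$ with $\Theta^j\in C_c^\infty$. For $|\zeta|=1$,
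$$\mu_j(\zeta)=\int_0^\infty\tau^{2N_j+2}\,\hat\varphi^j(\tau\zeta)\,\hat\Theta^j(\tau\zeta)\,\frac{d\tau}\tau .$$
As a function of $\Theta^j$, the right side is a bounded linear map from $L^1(\mathbb R^m)$ to the continuous functions on the unit sphere. At $\Theta^j=\overline{\varphi^j(-\,\cdot)}$ its value is strictly positive, by nondegeneracy. Any $\Theta^j\in C_c^\infty$ close enough to this function in $L^1$ therefore works.

In particular $\psi$ is nondegenerate. By compactness of the sphere, there is $0\le\omega\in C_c^\infty(\mathbb R^m\setminus\{0\})$ such that
$$\nu_j(\zeta)=\int_0^\infty\omega(\tau\zeta)\,|\hat\psi^j(\tau\zeta)|^2\,\frac{d\tau}\tau>0\qquad(\zeta\ne0,\ j=1,2,3).$$
Both $\mu_j$ and $\nu_j$ are homogeneous of degree zero. Differentiation under the integral shows that they are smooth away from the origin. So
$$\hat\Phi^j=\omega\,\overline{\hat\psi^j}/\nu_j,\qquad\hat\Psi^j=\hat\Phi^j/\mu_j$$
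define admissible triples $\Phi$ and $\Psi$. Moreover $\int_0^\infty\hat\Phi^j(\tau\zeta)\hat\psi^j(\tau\zeta)\,d\tau/\tau=1$ for $\zeta\neq0$.

Let $f\in H^1_{\mathrm{area},\varphi}$, and let $h$ be given by Lemma 3. Taking Fourier transforms and using the homogeneity of $\mu_j$, we get $f*\Phi_r=h*\Psi_r$ for every $r$. By (a),
$$\|S_\Phi f\|_1=\|S_\Psi h\|_1\lesssim\|h\|_{\rm at}\lesssim\|S_\varphi f\|_1 .$$
Now apply Lemma 3 with $\Phi$ in place of $\varphi$. Its multiplier is $1$, so $f\in H^1_{\rm at}$ and $\|f\|_{\rm at}\lesssim\|S_\Phi f\|_1\lesssim\|S_\varphi f\|_1$. ∎

This completes the proof of the theorem.

**Remark (nondegeneracy is necessary).** Suppose some $\hat\varphi^j$ vanishes on the ray through $\zeta\ne0$, and put $\xi^0=(\zeta,\zeta)$. The $L^2(X^3)$-valued symbol in (4),
$$\sigma(\xi)=\hat K^1(\xi_1)\otimes\hat K^2(\xi_2)\otimes\hat K^3(\xi_3),$$
is smooth near $\xi^0$ and vanishes at $\xi^0$. Take $0\ne\beta\in C_c^\infty(\mathbb R^{2m})$ and let $\hat f_\varepsilon(\xi)=\beta((\xi-\xi^0)/\varepsilon)$.

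By rescaling, $\|S_\varphi f_\varepsilon\|_1$ is the $L^1$ norm of the inverse Fourier transform of $\beta(\xi)\sigma(\xi^0+\varepsilon\xi)$. This function has fixed compact support, and it and each of its derivatives are $O(\varepsilon)$. So $\|S_\varphi f_\varepsilon\|_1=O(\varepsilon)$. On the other hand, $\|f_\varepsilon\|_1$ is a positive constant. By (a), the inequality in (b) must fail.

## References

1. Z. Fu, J. Li, C.-W. Liang, W. Wang and Q. Wu, *Twisted multiparameter singular integrals—real variable methods and applications, I*, arXiv:2603.26119.
2. J. Li, C.-W. Liang, C. Wen and Q. Wu, *Maximal functions with twisted structures, distribution inequality and applications*, arXiv:2604.00345.
3. P. Chen, M. G. Cowling, M.-Y. Lee, J. Li and A. Ottazzi, *Flag Hardy space theory on Heisenberg groups and applications*, arXiv:2102.07371.
4. W. Wang and Q. Wu, *Flag-like singular integrals and associated Hardy spaces on a kind of nilpotent Lie groups of step two*, arXiv:2406.01453.
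5. S.-Y. A. Chang and R. Fefferman, *A continuous version of duality of $H^1$ with BMO on the bidisc*, Ann. of Math. 112 (1980), 179–201.
6. R. R. Coifman, Y. Meyer and E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985), 304–335.
7. R. Fefferman, *Calderón–Zygmund theory for product domains: $H^p$ spaces*, Proc. Nat. Acad. Sci. USA 83 (1986), 840–843.
8. J.-L. Journé, *A covering lemma for product spaces*, Proc. Amer. Math. Soc. 96 (1986), 593–598.
9. C. Cabrelli, M. T. Lacey, U. Molter and J. C. Pipher, *Variations on the theme of Journé's lemma*, Houston J. Math. 32 (2006); arXiv:math/0412174.
10. S. H. Ferguson and M. T. Lacey, *A characterization of product BMO by commutators*, Acta Math. 189 (2002), 143–160.
11. A. Benedek, A.-P. Calderón and R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962), 356–365.
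12. R. Fefferman and E. M. Stein, *Singular integrals on product spaces*, Adv. Math. 45 (1982), 117–143.
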